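\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sA}{\mathscr{A}}
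\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\perf}{\mathrm{perf}}

\begin{document}

\title{Plus-pure thresholds: weighted Sierpi\'nski staircases and rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The plus-pure threshold is the counterpart in mixed characteristic of the $F$-pure threshold. We compute it for every diagonal hypersurface over a ring of Witt vectors, in every residue characteristic. In characteristic $p$ such thresholds are read off a staircase built on the points whose base $p$ digits add without carrying. We show that in mixed characteristic a carry into the $e$th digit is permitted, at the price of a factor $p^{1/p^e}$. We also prove that the plus-pure threshold is rational whenever the reduced generic fiber of the hypersurface is smooth. This covers all isolated singularities and all power series in one variable.
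\end{abstract}

\section{Introduction}

Let $\kk$ be a perfect field of characteristic $p>0$, with ring of Witt vectors $W$. Let $R=W[[x_1,\ldots,x_n]]$, with maximal ideal $\m$, and let $R^+$ be the integral closure of $R$ in an algebraic closure of its fraction field. The \emph{plus-pure threshold} of a nonzero $f\in\m$ is
\[\ppt(f)=\sup\{t\in\QQ_{\ge0}: f^t\notin \m R^+\}.\]
The choice of the root $f^t\in R^+$ is immaterial. This invariant comes from the theory of singularities via big Cohen--Macaulay algebras \cite{MS}, and was studied under this name in \cite{CPQST}. Applied to a power series ring over $\kk$, the same recipe gives the $F$-pure threshold.

$F$-pure thresholds are rational \cite{BMS}, and those of diagonal hypersurfaces are given by a formula of Hern\'andez \cite{Her}. Both results depend on the Frobenius endomorphism, which $R$ lacks. This leaves two basic questions.

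\begin{quest}\label{q:diag}
What are the plus-pure thresholds of the diagonal hypersurfaces $p^{a_0}+x_1^{a_1}+\cdots+x_n^{a_n}$ and $x_1^{a_1}+\cdots+x_n^{a_n}$?
\end{quest}

\begin{quest}\label{q:rat}
Is $\ppt(f)$ always a rational number?
\end{quest}

Cai, Pande, Quinlan-Gallego, Schwede, and Tucker \cite{CPQST} took up Question~\ref{q:diag} for $p^a+x^b$, and found a number of cases where the answer agrees with the one in characteristic $p$. Benozzo, Jagathese, Pandey, Ram\'irez-Moreno, Schwede, and Sridhar \cite{BJP} obtained bounds showing that it can differ both from that value and from the log canonical threshold. Yamaguchi \cite{Yam} studied thresholds of diagonal hypersurfaces further, and gave criteria for their BCM-regularity that are decisive for $p=2,3$. On Question~\ref{q:rat}, Yoshikawa \cite{Yos} proved that the threshold of the element $p$ in a possibly ramified regular local ring is rational; see also \cite{TY}. To our knowledge, both questions have remained open even for $n=1$.

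Our first result settles Question~\ref{q:diag}. Given nonnegative rational numbers $k_1,\ldots,k_N$ whose denominators are powers of $p$, add them in base $p$, let $\kappa_e$ be the amount carried into the place of $p^{-e}$, and set $\cost(\vv k)=\sum_e\kappa_e/p^e$.

\begin{introthm}[see Theorem~\ref{thm:staircase} and Proposition~\ref{prop:algorithm}]\label{intro:A}
For all positive integers $a_i$, the threshold $\ppt(p^{a_0}+x_1^{a_1}+\cdots+x_n^{a_n})$ equals
\[\sup\bigl\{k_0+\cdots+k_n:\ a_0k_0+\cost(\vv k)<1\ \text{ and }\ a_ik_i<1\text{ for }i\ge1\bigr\},\]
where the $k_i$ range over $\ZZ[1/p]_{\ge0}$. If the term $p^{a_0}$ is omitted, the same formula holds with $k_0=0$. These numbers are rational, and a finite algorithm computes them.
\end{introthm}

Our second result answers Question~\ref{q:rat} for $n=1$ and for isolated singularities in every dimension.

\begin{introthm}[see Theorem~\ref{thm:rational}]\label{intro:B}
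If the reduced ring of $(R/f)[1/p]$ is regular, then $\ppt(f)$ is rational.
\end{introthm}

We do not settle Question~\ref{q:rat} in full. When the reduced generic fiber is singular, we prove rationality only for the polynomials of Section~\ref{s:diag}.

Our staircase picture of Theorem~\ref{intro:A} follows the work of Hern\'andez and Teixeira on binary forms \cite{HT}. They fix the factors, let all exponents vary, and read every threshold off the boundary of one region. For three linear factors, that region is a staircase resting on a Sierpi\'nski gasket, which consists of points whose digits add without carrying. We build such a region for the factors $p,x_1,\ldots,x_n,f$. To do so, we replace $f$ by approximations $g_m$ in characteristic $p$, using a division process of Kedlaya and Liu \cite[Section~3.3]{KL} that goes back to Scholze's approximation lemma \cite[Section~6]{Sch}. The new step is to determine the leading coefficient of every monomial in every power $g_m^t$ with $t\le1$. It turns out that a carry no longer kills a monomial, but multiplies it by an exactly known power of $p$.

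The proof of Theorem~\ref{intro:B} is separate. There we make $f$ a coordinate of a finite map that is \'etale away from $pf=0$. All powers of $f$ can then be studied in a single Noetherian ring of characteristic $p$.

The formula of Theorem~\ref{intro:A} often has a closed form. For instance,
\[\ppt(p^p+x^p)=\frac{2p-3}{p(p-1)},\qquad \ppt(p^3+x^3+y^3)=1-\frac{p+1}{3p^2},\]
the first for all $p$ and the second for $p\equiv2\bmod3$. The corresponding $F$-pure thresholds are $1/p$ and $1-1/p$.

\subsection{Outline}

Section~\ref{s:background} collects facts on carries, tilts, and test modules. In Section~\ref{s:approx} we construct the approximations $g_m$, and in Section~\ref{s:cost} we expand their powers. Section~\ref{s:diag} describes the resulting staircase and treats diagonal hypersurfaces. Theorem~\ref{intro:B} is proved in Section~\ref{s:rational}, and the algorithm is given in Appendix~\ref{app}.

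\subsection{Notations and conventions}

\begin{itemize}
\item The letter $q$ stands for a power of $p$, and $\DD=\ZZ[1/p]_{\ge0}$.
\item Vectors are in bold face, and $\norm{\vv k}$ is the sum of the entries of $\vv k\in\DD^N$.
\item If $\Lambda$ is a perfect ring, each $w\in W(\Lambda)$ is uniquely $\sum_{i\ge0}p^i[w_i]$, where $[\,\cdot\,]$ is the Teichm\"uller map. We call $w_i$ the $i$th \emph{digit} of $w$. Thus $[a]W(\Lambda)$ consists of the elements whose digits all lie in $a\Lambda$.
\item $B$ is the $p$-adic completion of $R^+$. Since $p\in\m$, we have $\m B\cap R^+=\m R^+$.
\end{itemize}

\section{Background}\label{s:background}

\subsection{Expansions and carries}

Write each $t\in\DD$ in its terminating expansion $t=\sum_{e\in\ZZ}t_ep^{-e}$, with $0\le t_e<p$. Set
\[T(t)=\sum_e e\,t_e\,p^{-e}\qquad\text{and}\qquad t!_p=\prod_e t_e!\in\FF_p^\times.\]
For $\vv k\in\DD^N$, set $T(\vv k)=\sum_jT(k_j)$ and $\vv k!_p=\prod_jk_j!_p$.

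\begin{defn}
Let $\vv k\in\DD^N$ and $t=\norm{\vv k}$. The \emph{carries} of $\vv k$ are the integers $\kappa_e\in[0,N-1]$ that vanish for $e\gg0$ and satisfy
\begin{equation}\label{eq:carry}
\sum_jk_{j,e}+\kappa_e=t_e+p\kappa_{e-1}.
\end{equation}
The \emph{cost} of $\vv k$ is $\cost(\vv k)=\sum_e\kappa_ep^{-e}$.
\end{defn}

Multiplying \eqref{eq:carry} by $ep^{-e}$ and summing over $e$ gives the first identity below. The second is immediate.
\begin{equation}\label{eq:T}
\cost(\vv k)=T(\vv k)-T(\norm{\vv k}),\qquad T(t/p^i)=\frac{T(t)+it}{p^i}.
\end{equation}
In particular $T(t+t')\le T(t)+T(t')$, with equality exactly when $t$ and $t'$ add without carrying.

\subsection{Tilts}

\begin{fact}[{\cite{Bha}}]\label{f:CM}
The ring $B$ is a balanced big Cohen--Macaulay algebra over every complete regular local ring $R'\subseteq R^+$ over which $R^+$ is integral. In particular, it is faithfully flat over $R'$.
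\end{fact}

Fix compatible $p$-power roots of $p$ and of the $x_i$ in $R^+$. Let $R_\infty$ be the $p$-adic completion of $\bigcup_qW[p^{1/q}][[x_1^{1/q},\ldots,x_n^{1/q}]]$.

\begin{fact}[{\cite[Sections~5 and~6]{Sch}, \cite[Section~3.6]{KL}}]\label{f:tilt}
Let $C$ be $R_\infty$ or $B$. Then $C$ is perfectoid, $p$-torsion-free, and integrally closed in $C[1/p]$. Its tilt $C^\flat=\varprojlim_{a\mapsto a^p}C$ is a perfect ring, with a multiplicative map $\sharp\colon C^\flat\to C$. If $\varpi=(p,p^{1/p},\ldots)$, then $\sharp$ induces an isomorphism $C^\flat/\varpi\cong C/p$, and $C^\flat$ is $\varpi$-adically complete and integrally closed in $C^\flat[1/\varpi]$. There is a surjection $\theta\colon W(C^\flat)\to C$ with $\theta([a])=a^\sharp$, whose kernel is generated by $\xi=p-[\varpi]$.
\end{fact}

For $a\in R^+$ we write $a^\flat\in B^\flat$ for a compatible system of $p$-power roots of $a$. The ring $R_\infty^\flat$ is the $\varpi$-adic completion of the perfection of $\kk[[\varpi,x_1^\flat,\ldots,x_n^\flat]]$. Set $\m^\flat=(\varpi,x_1^\flat,\ldots,x_n^\flat)B^\flat$. Then $B/\m B=B^\flat/\m^\flat$, and Fact~\ref{f:CM}, applied to the rings $W[p^{1/q}][[x_1^{1/q},\ldots,x_n^{1/q}]]$, gives the following.

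\begin{lem}\label{lem:monomials}
The monomials $\varpi^{u_0}(x_1^\flat)^{u_1}\cdots(x_n^\flat)^{u_n}$ with all $u_i\in\DD\cap[0,1)$ form a $\kk$-basis of the image of $R_\infty^\flat$ in $B^\flat/\m^\flat$.\qed
\end{lem}

The remaining facts are needed only in Section~\ref{s:rational}.

\begin{fact}[{\cite[Lemma~6.2, Theorem~7.9]{Sch}, \cite[Theorem~3.6.21]{KL}}]\label{f:purity}
Let $C$ be the integral closure of $R_\infty$ in a finite \'etale $R_\infty[1/p]$-algebra. Then $C$ is perfectoid, $C^\flat/\varpi\cong C/p$, and $C^\flat$ is the integral closure of $R_\infty^\flat$ in a finite \'etale $R_\infty^\flat[1/\varpi]$-algebra.
\end{fact}

\begin{fact}[{\cite[Proposition~5.4.53]{GR}}]\label{f:hensel}
If a ring $\Lambda$ is henselian along a nonzerodivisor $\varpi$, with $\varpi$-adic completion $\widehat\Lambda$, then every finite \'etale $\widehat\Lambda[1/\varpi]$-algebra is the base change of a finite \'etale $\Lambda[1/\varpi]$-algebra.
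\end{fact}

\subsection{Test modules}

Let $\bar S$ be an $F$-finite complete normal local domain of characteristic $p$, with canonical module $\omega$. Let $H$ be its top local cohomology module, with Frobenius action $\varphi$, and let $\Tr$ be the Matlis dual of $\varphi$. The submodule $0^*\subseteq H$ consists of the classes $\zeta$ for which there is a nonzero $c\in\bar S$ with $c\,\varphi^e(\zeta)=0$ for all $e\gg0$. It is stable under $\varphi$.

\begin{fact}[{\cite{BSTZ,ST}}]\label{f:test}
The test module $\tau(\omega)\subseteq\omega$ and $0^*$ are annihilators of one another under the Matlis pairing, and $\tau(\omega)$ agrees with $\omega$ on the regular locus. For $0\ne g\in\bar S$, the test modules $\tau(\omega,g^t)$ decrease with $t$ and satisfy $\tau(\omega,g^{l/p^e})=\Tr^e(g^l\tau(\omega))$ for integers $l,e\ge0$. The values of $t$ at which they jump are rational.
\end{fact}

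The last assertion is the theorem of \cite{BSTZ} for principal ideals, applied with the boundary $-K$, where $K\le0$ is a canonical divisor.

\section{Approximations in characteristic $p$}\label{s:approx}

\begin{defn}\label{def:approx}
Let $\Lambda$ be a perfect ring containing an element $\varpi$. For $w\in W(\Lambda)$ set
\[\Psi(w)=[w_0]+\sum_{i\ge1}p^{i-1}[\varpi w_i].\]
The $m$th \emph{approximant} of $w$ is the zeroth digit of $\Psi^m(w)$.
\end{defn}

Note that $\Psi(w)\equiv w\bmod\xi$, and that $\Psi$ commutes with homomorphisms of perfect rings that preserve $\varpi$. In the rest of this section, $F\in W(R_\infty^\flat)$ is any element with $\theta(F)=f$, and $g_m\in R_\infty^\flat$ is its $m$th approximant.

\begin{lem}\label{lem:closure}
The ideals $(f^\flat,\varpi^m)$ and $(g_m,\varpi^m)$ of $B^\flat$ have the same integral closure.
\end{lem}

\begin{proof}
By the valuative criterion, it suffices to show that the two ideals agree after any homomorphism $B^\flat\to\cO$ to a valuation ring. We may assume that $\cO$ is perfect and that $\varpi$ is not a unit in $\cO$. We keep the same names for the images of all elements.

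Let $a_m$ generate $(g_m,\varpi^m)\cO$. We claim that $\Psi^m(F)\in[a_m]W(\cO)$. This is clear for $m=0$. If it holds for $m$, then $\Psi^{m+1}(F)\in[g_m]+[\varpi a_m]W(\cO)$. So all digits of $\Psi^{m+1}(F)$ lie in $(g_m,\varpi^{m+1})$, and $g_{m+1}-g_m\in(\varpi g_m,\varpi^{m+1})$. The latter gives $(g_m,\varpi^{m+1})=(g_{m+1},\varpi^{m+1})$, and the claim follows.

Next we show that
\begin{equation}\label{eq:teich}
[a]\in\xi W(\cO)\ \Longrightarrow\ a\in\varpi^j\cO\ \text{ for all }j.
\end{equation}
Write $[a]=(p-[\varpi])v$, and suppose that $v\in[\varpi^j]W(\cO)$. Then $a=-\varpi v_0\in\varpi^{j+1}\cO$. Hence $pv=[a]+[\varpi]v$ has all of its digits in $\varpi^{j+1}\cO$, and so does $v$. Induction on $j$ gives \eqref{eq:teich}.

Now use the congruence $[f^\flat]\equiv\Psi^m(F)\bmod\xi$. Suppose that $f^\flat\notin(a_m)$. Then $a_m=f^\flat b$ for a nonunit $b$, so $[f^\flat](1-[b]v)\in(\xi)$ for some $v$. The second factor is a unit, and \eqref{eq:teich} gives $f^\flat\in(\varpi^m)$, a contradiction.

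Suppose instead that $g_m\notin(f^\flat,\varpi^m)$. Then $\Psi^m(F)=[g_m]v$ with $v_0=1$, and $f^\flat=g_mb$ for a nonunit $b$. So $[g_m](v-[b])\in(\xi)$, and $g_m\in(\varpi^m)$ by \eqref{eq:teich}. This is again a contradiction.
\end{proof}

\begin{prop}\label{prop:approx}
If $t,\delta\in\DD$ and $m\delta>1$, then in $B^\flat$ we have
\[(f^\flat)^{t+\delta}\in(g_m^t,\varpi)\qquad\text{and}\qquad g_m^{t+\delta}\in((f^\flat)^t,\varpi).\]
\end{prop}

\begin{proof}
If $a$ is integral over $(b,\varpi^m)$, then there is an $r$ such that $a^l\in(b,\varpi^m)^{l-r}$ for all $l\ge r$. For $q\gg0$ this gives
\[a^{(t+\delta)q}\in\bigl(b^{tq},\varpi^{m(\delta q-r)}\bigr)\subseteq(b^{tq},\varpi^q).\]
Take $q$th roots, and apply Lemma~\ref{lem:closure}.
\end{proof}

\begin{cor}\label{cor:perturb}
If $t\in\DD$ and $t<\ppt(f)$, then $p^\varepsilon f^t\notin\m B$ for some positive $\varepsilon\in\DD$.
\end{cor}

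\begin{proof}
Choose a positive $\delta\in\DD$ with $t+2\delta<\ppt(f)$, and choose $m>1/\delta$. By Proposition~\ref{prop:approx}, $g_m^{t+\delta}\notin\m^\flat$. By Lemma~\ref{lem:monomials}, $\varpi^\varepsilon g_m^{t+\delta}\notin\m^\flat$ for small $\varepsilon>0$. A second use of Proposition~\ref{prop:approx} gives $\varpi^\varepsilon(f^\flat)^t\notin\m^\flat$.
\end{proof}

\section{The cost of a carry}\label{s:cost}

Let $\sP$ be the perfection of the polynomial ring $\FF_p[\varpi,z_1,\ldots,z_N]$, graded by $\deg z_j=1$ and $\deg\varpi=0$. In this section $g_m\in\sP$ is the $m$th approximant of $[z_1]+\cdots+[z_N]$.

\begin{thm}\label{thm:cost}
Let $t\in\DD$ with $t\le1$.
\begin{enumerate}[(1)]
\item Every monomial $\varpi^\alpha z^{\vv k}$ occurring in $g_m^t$ has $\norm{\vv k}=t$ and $\alpha\ge\cost(\vv k)$.
\item If $\norm{\vv k}=t$ and $p^m\vv k\in\ZZ^N$, then the coefficient of $\varpi^{\cost(\vv k)}z^{\vv k}$ in $g_m^t$ is $t!_p/\vv k!_p$. In particular, it is nonzero.
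\end{enumerate}
\end{thm}

The proof uses an exponential that converts sums of Witt vectors into products. Let $\sA\subseteq\sP$ be the span of the monomials $\varpi^\alpha z^{\vv k}$ with $\alpha\ge T(\vv k)$. It is a graded subring, because $T$ is subadditive. For $r\ge0$, let $\sJ_r$ be the span of those monomials of $\sA$ for which
\[\alpha>T(\vv k),\qquad\text{or}\qquad p^r\vv k\notin\ZZ^N,\qquad\text{or}\qquad\norm{\vv k}>1.\]
Each $\sJ_r$ is an ideal of $\sA$. Indeed, if a product of two monomials of $\sA$ has $\alpha=T(\vv k)$, then their exponents add without carrying, so no nonzero digit is lost. Setting $\sJ_{-1}=\sA$, we obtain a decreasing chain of ideals.

For $a$ in the degree one part $\sA_1$ and for $e\ge0$, put $a_{(e)}=(\varpi^ea)^{1/p^e}$. This is additive in $a$ and has degree $p^{-e}$. By \eqref{eq:T}, for $r\ge-1$,
\begin{equation}\label{eq:deeper}
a\in\sA_1\cap\sJ_r\ \Longrightarrow\ a_{(e)}\in\sJ_{r+e}.
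\end{equation}
Moreover $a_{(e)}^p$ lies in every $\sJ_r$. For $e\ge1$ it equals $\varpi^{1/p^{e-1}}a_{(e-1)}$, and for $e=0$ it has degree $p>1$.

\begin{defn}
Fix $m$, and let $E(u)=\sum_{i<p}u^i/i!$. For $a\in\sA_1$ set
\[\sE(a)=\prod_{e=0}^mE(a_{(e)})\in\sA/\sJ_m.\]
\end{defn}

By \eqref{eq:deeper}, $\sE(a)=1$ if $a\in\sJ_m$. Since base $p$ expansions are unique, for $t\le1$ with $p^mt\in\ZZ$ the degree $t$ component of $\sE(a)$ is
\begin{equation}\label{eq:component}
\prod_e\frac{a_{(e)}^{t_e}}{t_e!}=\frac{\varpi^{T(t)}a^t}{t!_p}.
\end{equation}

Write $[a]+[b]=\sum_{j\ge0}p^j[s_j(a,b)]$, so that $s_0=a+b$. For $j\ge1$, $s_j$ is an $\FF_p$-linear combination of the products $a^{l/p^j}b^{1-l/p^j}$ with $0<l<p^j$. By Wilson's theorem,
\[s_1=\sigma(a^{1/p},b^{1/p}),\qquad\text{where}\quad\sigma(u,v)=\sum_{0<l<p}\frac{u^lv^{p-l}}{l!\,(p-l)!}.\]

\begin{lem}\label{lem:exp}
Let $a,b\in\sA_1$, with $a\in\sJ_r$. Then $\varpi^js_j(a,b)\in\sA_1\cap\sJ_{r+j}$ for $j\ge1$, and
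\[\sE(a)\,\sE(b)=\prod_{j\ge0}\sE\bigl(\varpi^js_j(a,b)\bigr).\]
\end{lem}

\begin{proof}
For $j\ge1$, the element $\varpi^js_j(a,b)$ is a combination of the products $a_{(j)}^l\,b_{(j)}^{p^j-l}$ with $0<l<p^j$. So the first assertion follows from \eqref{eq:deeper}. If $j\ge2$, one of the two exponents is at least $p$. Then $\varpi^js_j(a,b)\in\sJ_m$, and the corresponding factor is $1$.

In $\FF_p[u,v]/(u^p,v^p)$ we have
\begin{equation}\label{eq:E}
E(u)E(v)=E(u+v)\,(1+\sigma(u,v))\qquad\text{and}\qquad\sigma(u,v)^2=0.
\end{equation}
To see this, let $h_d$ be the degree $d$ part of $E(u)E(v)$. Comparing coefficients gives $(u+v)h_d=(d+1)h_{d+1}$. As $h_0=1$ and $h_p=\sigma$, we get $h_d=(u+v)^d/d!$ and $h_{p+d}=\sigma\cdot(u+v)^d/d!$ for $0\le d<p$. Also $\sigma^2$ has degree $2p$, so it vanishes.

Put $\rho=\varpi s_1(a,b)$. Then $\rho_{(e)}=\sigma(a_{(e+1)},b_{(e+1)})$, so $E(\rho_{(e)})=1+\rho_{(e)}$ in $\sA/\sJ_m$. Both $\rho_{(m)}$ and $\sigma(a_{(0)},b_{(0)})$ lie in $\sJ_m$. Applying \eqref{eq:E} to $(a_{(e)},b_{(e)})$ for $e=0,\ldots,m$ and multiplying, we obtain $\sE(a)\sE(b)=\sE(a+b)\sE(\rho)$.
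\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Call $p^i[a]$ a \emph{term of level $i$}, and call it \emph{$r$-deep} if $\varpi^ia\in\sA_1\cap\sJ_{i+r-1}$. Consider a formal sum of $0$-deep terms, with finitely many at each level. Its \emph{value} is the product of $\sE(\varpi^ia)$ over its terms $p^i[a]$. Terms of level greater than $m$ contribute $1$, so the product is finite.

Such a sum is brought to its expansion in digits, one level at a time, by the moves
\[p^i[a]+p^i[b]\ \longrightarrow\ \sum_{j\ge0}p^{i+j}[s_j(a,b)].\]
Only finitely many moves are needed at each level. Since $\varpi^{i+j}s_j(a,b)=\varpi^js_j(\varpi^ia,\varpi^ib)$, Lemma~\ref{lem:exp} shows that a move preserves the value. It also shows that if one of the two terms is $r$-deep, then so are the new terms of level greater than $i$. The new term of level $i$ is $0$-deep, and is $r$-deep if both terms are.

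We claim that the expansion in digits of $\Psi^r([z_1]+\cdots+[z_N])$ has value $\prod_j\sE(z_j)$, that its term of level $0$ is $0$-deep, and that its other terms are $r$-deep. For $r=0$ this follows from the preceding paragraph. The operator $\Psi$ replaces each term $p^i[w_i]$ with $i\ge1$ by $p^{i-1}[\varpi w_i]$. This preserves the value and turns an $r$-deep term into an $(r+1)$-deep term. Rewriting the result in digits gives the claim for $r+1$.

Take $r=m$. The claim gives $g_m\in\sA_1$. Hence $\varpi^{T(t)}g_m^t=\prod_e(g_m)_{(e)}^{t_e}$ is an element of $\sA$ of degree $t$, and (1) follows from \eqref{eq:T}. The terms of positive level are $m$-deep, so they contribute $1$ to the value. Therefore
\[\sE(g_m)=\prod_j\sE(z_j)=\sum_{\vv k}\frac{\varpi^{T(\vv k)}z^{\vv k}}{\vv k!_p},\]
where $\vv k$ runs over the vectors with $p^m\vv k\in\ZZ^N$ and $\norm{\vv k}\le1$. These monomials form a basis of $\sA/\sJ_m$. Comparing components of degree $t$ by means of \eqref{eq:component} gives (2).
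\end{proof}

\section{Diagonal hypersurfaces: the weighted staircase}\label{s:diag}

In this section
\begin{equation}\label{eq:f}
f=\sum_{j=1}^N\gamma_j\,p^{v_{0j}}x_1^{v_{1j}}\cdots x_n^{v_{nj}}\in\m,
\end{equation}
where $\gamma_j\in W^\times$, the $v_{ij}$ are nonnegative integers, and the $N$ vectors $(v_{1j},\ldots,v_{nj})$ are affinely independent. Both kinds of hypersurface in Question~\ref{q:diag} have this form.

\begin{defn}
Let $\vv u=(u_0,\ldots,u_n)\in(\DD\cap[0,1))^{n+1}$. A vector $\vv k\in\DD^N$ is \emph{$\vv u$-admissible} if
\[u_0+\sum_jv_{0j}k_j+\cost(\vv k)<1\qquad\text{and}\qquad u_i+\sum_jv_{ij}k_j<1\quad(1\le i\le n).\]
When $\vv u=\vv 0$ we say that $\vv k$ is \emph{admissible}.
\end{defn}

Each term of $f$ lies in $\m$, so these inequalities force $k_j<1$ for all $j$. They also force $\kappa_0=0$. Hence $\norm{\vv k}<1$.

\begin{thm}\label{thm:staircase}
Let $f$ be as in \eqref{eq:f}, and let $\mu=p^{u_0}x_1^{u_1}\cdots x_n^{u_n}$. Then
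\[\sup\{t\in\QQ_{\ge0}:\mu f^t\notin\m R^+\}=\sup\{\norm{\vv k}:\vv k\text{ is $\vv u$-admissible}\}.\]
In particular, $\ppt(f)$ is the supremum of $\norm{\vv k}$ over all admissible $\vv k$.
\end{thm}

\begin{proof}
The unit group of the absolute integral closure of $W$ is divisible. By affine independence, it contains units $\epsilon_0,\ldots,\epsilon_n$ with $\gamma_j=\epsilon_0\prod_{i\ge1}\epsilon_i^{v_{ij}}$ for all $j$. Replacing $R$ by $W[[\epsilon_1x_1,\ldots,\epsilon_nx_n]]$ changes neither $R^+$ nor $\m R^+$. We may therefore assume that every $\gamma_j$ is $1$.

Map $\sP$ to $R_\infty^\flat$ by $\varpi\mapsto\varpi$ and $z_j\mapsto\varpi^{v_{0j}}\prod_{i\ge1}(x_i^\flat)^{v_{ij}}$. The image $F$ of $\sum_j[z_j]$ satisfies $\theta(F)=f$, and its approximants are the images of those of Section~\ref{s:cost}. We denote them again by $g_m$. By affine independence, distinct monomials of $\sP$ of the same degree have distinct images, so no cancellation occurs in $g_m^t$. Let $\mu^\flat=\varpi^{u_0}\prod_{i\ge1}(x_i^\flat)^{u_i}$.

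Suppose that $\mu f^{t+\delta}\notin\m B$, where $t,\delta\in\DD$ and $\delta>0$. Then $t<1$. By Proposition~\ref{prop:approx}, $\mu^\flat g_m^t\notin\m^\flat$ for $m>1/\delta$. So some monomial of $\mu^\flat g_m^t$ has all exponents less than $1$. Theorem~\ref{thm:cost}(1) then provides a $\vv u$-admissible $\vv k$ with $\norm{\vv k}=t$.

Conversely, let $\vv k$ be $\vv u$-admissible and let $t=\norm{\vv k}$. By Theorem~\ref{thm:cost}(2) and Lemma~\ref{lem:monomials}, $\mu^\flat g_m^t\notin\m^\flat$ for all $m\gg0$. By Proposition~\ref{prop:approx}, $\mu f^{t-\delta}\notin\m B$ for every $\delta\in\DD$ with $0<\delta\le t$.
\end{proof}

\begin{rem}
In characteristic $p$, the monomial $z^{\vv k}$ occurs in $(z_1+\cdots+z_N)^t$ exactly when $\norm{\vv k}=t$ and $\vv k$ has no carries. For $N=2$, the points $(1-k_1,1-k_2,k_1+k_2)$ with no carries lie on the Sierpi\'nski $p$-gasket of \cite{HT}. Theorem~\ref{thm:staircase} says that in mixed characteristic the points off the gasket count as well, each at the price of a factor $p^{\cost(\vv k)}$.
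\end{rem}

For computations, let $\lfloor k\rfloor_e=\lfloor p^ek\rfloor/p^e$, and define the \emph{slacks} of an admissible $\vv k$ by
\[
s_{0,e}=p^e\Bigl(1-\sum_jv_{0j}\lfloor k_j\rfloor_e-\sum_{l\le e}\frac{\kappa_l}{p^l}\Bigr),\qquad
s_{i,e}=p^e\Bigl(1-\sum_jv_{ij}\lfloor k_j\rfloor_e\Bigr)\quad(i\ge1).
\]
They are positive integers, equal to $1$ for $e=0$, and they satisfy
\begin{equation}\label{eq:slack}
s_{0,e}=p\,s_{0,e-1}-\sum_jv_{0j}k_{j,e}-\kappa_e,\qquad s_{i,e}=p\,s_{i,e-1}-\sum_jv_{ij}k_{j,e}.
\end{equation}
In the examples below, $k_0$ is the exponent attached to the power of $p$.

\begin{exmp}
We show that $\ppt(p^p+x^p)=\lambda$, where $\lambda=\frac1p+\frac{p-2}{p(p-1)}=\frac{2p-3}{p(p-1)}$. Admissibility means that $k_1<1/p$ and $pk_0+\cost(\vv k)<1$.

Take $k_0=(p-2)\sum_{l=2}^ep^{-l}$ and $k_1=(p-1)\sum_{l=2}^ep^{-l}$. Carries occur at most in the places $1,\ldots,e-1$, so $pk_0+\cost(\vv k)\le1-p^{1-e}$. These vectors are admissible, and $\norm{\vv k}\to\lambda$ as $e\to\infty$.

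Conversely, let $\vv k$ be admissible with $\norm{\vv k}\ge1/p$. Both entries are less than $1/p$, so $\kappa_1=1$. Let $e\ge2$ be least with $\kappa_e=0$. Then $pk_0<1-\sum_{l=1}^{e-1}p^{-l}$, which gives $\lfloor k_0\rfloor_e\le(p-2)\sum_{l=2}^ep^{-l}$. Also $\lfloor k_1\rfloor_e\le1/p-p^{-e}$. Since $\kappa_e=0$, the two discarded tails add up to less than $p^{-e}$. Hence $\norm{\vv k}<\lambda$.
\end{exmp}

\begin{exmp}
Let $p\equiv2\bmod3$, and put $\alpha=(p-2)/3$ and $\beta=(2p-1)/3$. The digits of $1/3$ are then $\alpha,\beta,\alpha,\beta,\ldots$. We show that $\ppt(p^3+x^3+y^3)=\lambda$, where $\lambda=\frac{p-1}p+\frac\beta{p^2}=1-\frac{p+1}{3p^2}$.

Give $(k_0,k_1,k_2)$ the successive digits
\[(\alpha,\alpha,\alpha),\quad(\alpha,\beta,\beta),\quad(\alpha+1,\alpha,\alpha),\quad(0,\beta,\alpha),\]
followed by any finite number of copies of $(0,0,p-1)$. The only nonzero carry is $\kappa_1=1$. We have $k_1,k_2<1/3$ and $3k_0+\cost(\vv k)=1-p^{-2}+p^{-3}$. So these vectors are admissible, and $\norm{\vv k}\to\lambda$.

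Conversely, suppose that $\vv k$ is admissible and $t=\norm{\vv k}\ge\lambda$, so that $t_1=p-1$ and $t_2\ge\beta$. Let $\Sigma_e$ be the sum of the three slacks. By \eqref{eq:carry} and \eqref{eq:slack},
\[\Sigma_0=3,\qquad\Sigma_e=p\Sigma_{e-1}-3t_e-3p\kappa_{e-1}+2\kappa_e.\]
Always $\Sigma_e\ge3$. For odd $e$ we have $s_{1,e}\equiv s_{2,e}\equiv2\bmod3$, so $\Sigma_e\ge5$. Now $\Sigma_1=3+2\kappa_1$ forces $\kappa_1\ge1$. Then $\Sigma_2\le1+2\kappa_2$ forces $\kappa_2\ge1$. Finally $\Sigma_3\le p(1-\kappa_2)+2\kappa_3\le4$, a contradiction.
\end{exmp}

\section{Rationality of plus-pure thresholds}\label{s:rational}

\begin{thm}\label{thm:rational}
Let $f\in\m$ be nonzero, and suppose that the reduced ring of $(R/f)[1/p]$ is regular. Then $\ppt(f)\in\QQ$.
\end{thm}

The hypothesis holds when $R/f$ has an isolated singularity. It also holds for every $f$ when $n=1$, since $(R/f)[1/p]$ is then Artinian.

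Write $f=p^bf_0$ with $p\nmid f_0$. If $f_0$ is a unit, then $\ppt(f)=1/b$ by Lemma~\ref{lem:monomials}, so we assume that it is not. Let $S=R[[z]]$. The threshold of $f$ is the same in $R$ and in $S$, because the inclusion $R\to S$ and the retraction $z\mapsto0$ both extend to the absolute integral closures.

The first lemma makes $f_0$ a coordinate, up to a unit. The device of adding high $p$th powers to make an \'etale map finite is borrowed from Kedlaya \cite{Ked} and Achinger \cite{Ach}.

\begin{lem}\label{lem:coordinates}
There is a system of parameters $p,y_0,\ldots,y_n$ of $S$ such that $y_0$ is a unit multiple of $f_0$, and the finite extension $W[[y_0,\ldots,y_n]]\subseteq S$ is \'etale away from $py_0=0$.
\end{lem}

\begin{proof}
Let $h$ be the product of the distinct prime factors $h_j$ of $f_0$, let $a_j$ be their multiplicities, and put $\omega_i=h\,\partial_if_0/f_0\in R$. The residue field of a maximal ideal of $R[1/p]$ is finite over $W[1/p]$. By hypothesis, at such a point of $h=0$ exactly one $h_j$ vanishes, and $dh_j\ne0$ there. So $\sum_i\omega_i\,dx_i$ takes the nonzero value $a_j(h/h_j)\,dh_j$ at that point. Hence $h,\omega_1,\ldots,\omega_n$ generate the unit ideal of $R[1/p]$, and
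\[\alpha_0h-\sum_{i=1}^n\alpha_i\omega_i=p^\nu\]
for some $\alpha_i\in R$ and $\nu\ge0$. Set $M=\nu+1$ and
\[y_0=f_0\,(1+p^M\alpha_0z),\qquad x_i'=x_i+p^M\alpha_iz\quad(1\le i\le n).\]
Consider the matrix of the forms $h\,dy_0/y_0,\,dx_1',\ldots,dx_n'$ in the basis $dz,dx_1,\ldots,dx_n$. Its first column is divisible by $p^M$. After that column is divided by $p^M$, the matrix is congruent modulo $p^M$ to
\[\begin{pmatrix}\alpha_0h&(\omega_i)\\(\alpha_i)^{\mathsf T}&I_n\end{pmatrix},\]
whose determinant is $p^\nu$. So the original determinant is a unit times $p^{2\nu+1}$.

Extend $p,f_0$ to a system of parameters $p,f_0,\ell_1,\ldots,\ell_n$ of $S$, and set $y_i=px_i'+\ell_i^{p^{2\nu+3}}$ for $i\ge1$. Then $p,y_0,\ldots,y_n$ is a system of parameters, so $S$ is finite and free over $W[[y_0,\ldots,y_n]]$. Since $dy_i/p\equiv dx_i'\bmod p^{2\nu+2}$, the Jacobian determinant of $y_0,\ldots,y_n$ is a unit times $p^{n+2\nu+1}f_0/h$.
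\end{proof}

From now on $B$ denotes the $p$-adic completion of $S^+$, and $\m$ denotes the maximal ideal of $S$. Let $a$ be the least common multiple of the $a_j$. Put $w=y_0^{1/a}\in S^+$ and $A=W[[w,y_1,\ldots,y_n]]$, and let $S_1$ be the normalization of $S[w]$. The ramification indices of $S$ along $y_0=0$ are the $a_j$, and the residue fields there have characteristic zero. By Abhyankar's lemma and the purity of the branch locus, $S_1[1/p]$ is finite \'etale over $A[1/p]$.

Build $A_\infty$ from $A$ as $R_\infty$ was built from $R$. Then $A_\infty^\flat$ is the $\varpi$-adic completion of $\bar A^{\perf}$, where $\bar A=\kk[[\varpi,w^\flat,y_1^\flat,\ldots,y_n^\flat]]$.

\begin{lem}\label{lem:descent}
Let $\sigma\in S$. There are a complete normal local domain $\bar S$, finite over $\bar A$ and containing it, an $\bar A$-algebra map $\bar S\to B^\flat$, and an element $s\in\bar S$, such that $\bar S[1/\varpi]$ is regular and $s$ maps to $\sigma$ in $B^\flat/\varpi=B/p$.
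\end{lem}

\begin{proof}
Let $C$ be the integral closure of $A_\infty$ in $S_1\otimes_AA_\infty[1/p]$. It contains $\sigma$. It maps to $B$, because $B$ is integrally closed in $B[1/p]$. The ring $\bar A^{\perf}$ is henselian along $\varpi$, and perfection does not change the category of finite \'etale algebras. So Facts~\ref{f:purity} and~\ref{f:hensel} give a finite \'etale $\bar A[1/\varpi]$-algebra $L$ with
\[C^\flat[1/\varpi]=L\otimes_{\bar A}A_\infty^\flat.\]
The subring $L^{\perf}=L\otimes_{\bar A}\bar A^{\perf}$ is dense in this ring, and $\varpi C^\flat$ is open. Hence the class of $\sigma$ in $C/p=C^\flat/\varpi$ has a representative $s\in C^\flat\cap L^{\perf}$.

The coefficients of the characteristic polynomial of $s$ lie in $\bar A^{\perf}[1/\varpi]$ and are integral over $A_\infty^\flat$. So they lie in $\bar A^{\perf}[1/\varpi]\cap A_\infty^\flat=\bar A^{\perf}$, and $s$ is integral over $\bar A$.

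Choose $q$ with $s\in L^{1/q}$. The integral closure of $\bar A$ in the regular ring $L^{1/q}$ is finite over $\bar A$, and is a product of complete normal local domains. It lies in $C^\flat$, so it maps to $B^\flat$. The ring $B^\flat$ is local, being $\varpi$-adically complete with local quotient $S^+/p$. So the map factors through one of the factors, which we take as $\bar S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $\q=(p,y_0,\ldots,y_n)S$, and let $\sigma\in S$ generate the socle of the Gorenstein ring $S/\q$. Then $(\q:\sigma)=\m$, so $(\q B:\sigma)=\m B$ by flatness. Take $\bar S$ and $s$ as in Lemma~\ref{lem:descent}. Let $H$ be the top local cohomology module of $\bar S$, and set
\[g=\varpi^b(w^\flat)^a\in\bar S,\qquad\eta=\left[\frac{s}{\varpi\,(w^\flat)^a\,y_1^\flat\cdots y_n^\flat}\right]\in H.\]
By Fact~\ref{f:CM}, the sequence $\varpi,(w^\flat)^a,y_1^\flat,\ldots,y_n^\flat$ is regular on $B^\flat$. So the quotient of $B^\flat$ by this sequence, which is $B/\q B$, injects into $H\otimes_{\bar S}B^\flat$. As $f$ is a unit multiple of $p^bw^a$, for all $\varepsilon,t\in\DD$ we get
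\begin{equation}\label{eq:transfer}
p^\varepsilon f^t\in\m B\iff\varpi^\varepsilon g^t\eta=0\ \text{ in }H\otimes_{\bar S}B^\flat.
\end{equation}
Write $t=l/p^e$, and let $\zeta=g^l\varphi^e(\eta)\in H$. By Fact~\ref{f:test}, $\eta$ is annihilated by $\tau(\omega,g^t)$ if and only if $\zeta\in0^*$.

Suppose that $t>\ppt(f)$. By \eqref{eq:transfer}, $\zeta$ and all of its Frobenius iterates vanish in $H\otimes B^\flat$. Since $H\otimes B^\flat\ne0$, local duality gives a nonzero $\bar S$-linear map $\psi\colon B^\flat\to\bar S$. After composing with a multiplication, we may assume that $\psi(1)\ne0$; this is the solidity argument of Hochster \cite{Hoc}. Then $\psi(1)$ kills every $\varphi^r(\zeta)$, so $\zeta\in0^*$.

Suppose that $t<\ppt(f)$. Since $\bar S[1/\varpi]$ is regular, some power $\varpi^c$ multiplies $\omega$ into $\tau(\omega)$, and therefore kills $0^*$. If $\zeta$ were in $0^*$, then $\varpi^c\varphi^r(\zeta)=0$ for all $r$. Frobenius is bijective on $H\otimes B^\flat$, so we would have $\varpi^{c/p^{e+r}}g^t\eta=0$ there for all $r$. By \eqref{eq:transfer}, this contradicts Corollary~\ref{cor:perturb}. Thus $\zeta\notin0^*$.

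We have shown that for $t\in\DD$ the module $\tau(\omega,g^t)$ annihilates $\eta$ when $t>\ppt(f)$, and does not when $t<\ppt(f)$. So $\ppt(f)$ is zero or a jumping number of this family, and it is rational by Fact~\ref{f:test}.
\end{proof}

\begin{rem}
The hypothesis is used only in Lemma~\ref{lem:coordinates}, but it cannot be dropped from that lemma. By Abhyankar's lemma, such coordinates exist only if the reduced generic fiber is smooth. The general case of Question~\ref{q:rat} therefore needs a further idea.
\end{rem}

\appendix
\section{The algorithm}\label{app}

Let $f$ be as in \eqref{eq:f}, and set $K=N+\max_{0\le i\le n}\sum_jv_{ij}$. In \eqref{eq:slack} the amount subtracted is at most $(p-1)K$, so a slack that reaches $K$ never drops below $K$ again. We may therefore record each slack only through its minimum with $K$.

A \emph{state} is a tuple $(\kappa,s_0,\ldots,s_n)$ with $0\le\kappa<N$ and $1\le s_i\le K$. Draw an arrow with label $d\in\{0,\ldots,p-1\}$ from $(\kappa,\vv s)$ to $(\kappa',\vv s')$ if there are $d_1,\ldots,d_N\in\{0,\ldots,p-1\}$ such that
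\begin{gather*}
\sum_jd_j+\kappa'=d+p\kappa,\qquad s_0'=\min\Bigl\{K,\ ps_0-\sum_jv_{0j}d_j-\kappa'\Bigr\},\\
s_i'=\min\Bigl\{K,\ ps_i-\sum_jv_{ij}d_j\Bigr\}\quad(1\le i\le n).
\end{gather*}
Call a state \emph{live} if some path, possibly empty, leads from it to a state with $\kappa=0$. Every live state has an arrow to a live state, because a state with $\kappa=0$ has an arrow with label $0$ to another such state. The algorithm is as follows.

\begin{enumerate}[(1)]
\item Start with $X_0=\{(0,1,\ldots,1)\}$.
\item Given $X_{e-1}$, let $\lambda_e$ be the largest label of an arrow from a state in $X_{e-1}$ to a live state. Let $X_e$ be the set of live states reached from $X_{e-1}$ by an arrow with label $\lambda_e$.
\item Stop when a set repeats. The sequence $(\lambda_e)$ is periodic from that point on; return $\sum_{e\ge1}\lambda_ep^{-e}$.
\end{enumerate}

\begin{prop}\label{prop:algorithm}
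The algorithm terminates and returns $\ppt(f)$. In particular, $\ppt(f)$ is rational for every $f$ as in \eqref{eq:f}.
\end{prop}

\begin{proof}
There are finitely many sets of states, and $X_{e-1}$ determines $\lambda_e$ and $X_e$. So the algorithm terminates, and the sequence $(\lambda_e)$ is eventually periodic.

By \eqref{eq:carry} and \eqref{eq:slack}, the labels along the paths from $(0,1,\ldots,1)$ to states with $\kappa=0$ spell exactly the terminating expansions of the numbers $\norm{\vv k}$ with $\vv k$ admissible, trailing zeros allowed. Each word $\lambda_1\cdots\lambda_e$ is the beginning of such an expansion. By construction, every such expansion, continued by zeros, is lexicographically at most $\lambda_1\lambda_2\cdots$. Hence $\sum_e\lambda_ep^{-e}$ is the supremum of $\norm{\vv k}$ over admissible $\vv k$, which is $\ppt(f)$ by Theorem~\ref{thm:staircase}.
\end{proof}

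\end{document}
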